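\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\title[Exceptional Fano varieties with small mld]{Exceptional Fano varieties
with small minimal log discrepancy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esser, Liu, and Wang found exceptional Fano varieties whose minimal log
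discrepancies are doubly exponentially small in the dimension. We give a short
proof of their theorem. Exceptionality and the sharp lower bound for log
discrepancies both follow from one elementary inequality on a double cover of
affine space. The argument also determines the $\alpha$-invariants of these
varieties up to a factor of $8$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$.

\noindent\textbf{Exceptional Fano varieties with extreme invariants}.
A klt Fano variety $X$ is exceptional if $(X,D)$ is klt for all effective
$D\sim_\Q -K_X$. By Birkar's boundedness theorem \cite{Bir19}, the minimal log
discrepancies of such varieties are bounded away from zero in each dimension.
Liu and Shokurov showed that the optimal bound for surfaces is $3/35$
\cite[Theorem 1.9]{LS23}. Building on Totaro's examples of small volume
\cite{Tot}, Esser, Liu, and Wang proved the following theorem, and conjectured
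that the values in it are optimal.

\begin{theorem}[{\cite[Theorem 1.1]{ELW}}]\label{thm:main}
Let $s_0,s_1,s_2,\ldots=2,3,7,\ldots$ be Sylvester's sequence. For every
$n\geq 2$ there is an exceptional Fano variety $X_n$ of dimension $n$ with
\[
\mld(X_n)=
\begin{dcases}
\frac{4(s_n-1)}{s_n^3-9s_n} & \text{if $n$ is even},\\
\frac{4(s_n-3)}{s_n^3-19s_n+14} & \text{if $n$ is odd}.
\end{dcases}
\]
Hence $\mld(X_n)\sim 4/s_n^2$, which tends to zero doubly exponentially in $n$.
\end{theorem}

\noindent\textbf{Comparison with the original proof}.
Each $X_n$ is a weighted hypersurface with one non-quasismooth point. The proof
in \cite{ELW} has two separate halves, each divided according to the parity of
$n$. The first uses toric resolutions of Newton non-degenerate hypersurfaces,
minimizes a function on a lattice, and compares the result with the quotient
singularities elsewhere on $X_n$. The second uses the multiplicity bound of
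Johnson and Koll\'ar \cite{JK}, weighted tangent cones of stacks, and a local
estimate that Totaro proves by induction on the dimension
\cite[Lemma 5.1]{Tot}. Weighted tangent cones are also the method of the more
recent paper \cite{CL}.

We keep the varieties of \cite{ELW} but use none of these tools, and we treat
both parities together. Our proof also shows that $p/8\leq\alpha(X_n)\leq p$,
where $p\sim s_n^2/4$ is the smallest weight. The lower and upper bounds in
\cite[Section 6]{ELW} have orders $s_n$ and $s_n^3$.

\noindent\textit{Idea of the proof of Theorem \ref{thm:main}}.
The equation of $X=X_n$ has the form $x_0^2+G$, where $G$ does not involve
$x_0$. From the fact that logarithmic forms have at most simple poles, we deduce
that
\begin{equation}\label{eq:key}
\ord_E(\Div h)\leq 4\deg(h)\,a_E(X)
\end{equation}
for every prime divisor $E$ over $X$ and every weighted homogeneous polynomial
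$h\neq 0$ not involving $x_0$. Here $\deg$ is the \emph{ordinary} degree. We use
this twice.
\begin{itemize}
\item \textbf{The minimal log discrepancy:} If a coordinate has weight $w$, its
order along $E$ is congruent to $w\,a_E(X)$ modulo $\Z$. For the last two
coordinates, these congruences and \eqref{eq:key} force the sharp lower bound on
$a_E(X)$, wherever $E$ is centered.
\item \textbf{Exceptionality:} The norm of a section of $-\ell K_X$ under
$x_0\mapsto -x_0$ has ordinary degree at most $2\ell/p$. So \eqref{eq:key} gives
$\alpha(X)\geq p/8>1$.
\end{itemize}

The weighted blow-up that attains the minimal log discrepancy is taken from
\cite[Section 5]{ELW}. Inequality \eqref{eq:newton} below is a valuative form of
the Newton polyhedron criterion (cf.\ \cite[Proposition 2.9]{IP}). At the
non-quasismooth point we apply it to the three monomials with which Totaro proves
that his examples are klt \cite[Section 2]{Tot}. For earlier estimates of
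$\alpha$-invariants by means of affine cones or finite covers, see
\cite{BGK,CPW,ST}. Bounding a valuation by differentiation is familiar from
Izumi-type inequalities (cf.\ \cite{Li}), and the congruence above is standard in
the theory of complements.

\noindent\textit{Sketch of the paper}.
Section \ref{sec:prelim} fixes notation. Section \ref{sec:estimate} proves the
affine version of \eqref{eq:key}. Section \ref{sec:examples} introduces the
examples, Section \ref{sec:mld} finds their minimal log discrepancies, and
Section \ref{sec:alpha} proves that they are exceptional.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weighted Hypersurfaces}

Let $\PP=(\A^{n+2}\setminus\{0\})/\Gm$ be a weighted projective space. We call
the weighted degree of a polynomial its \emph{weight}, and reserve $\deg$ for the
ordinary total degree. A hypersurface $X\subset\PP$ is \emph{well-formed} if the
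locus of nontrivial stabilizers has codimension at least $2$ in $\PP$, and its
intersection with $X$ has codimension at least $2$ in $X$.

Suppose that $X$ is well-formed, that its equation has weight $d$, and that its
affine cone $C\subset\A^{n+2}$ is normal. Then $X$ is normal, and ordinary
adjunction applies outside a subset of codimension $2$. Thus
$K_X=(K_\PP+X)|_X=\OO_X(d-\sum w_i)$, where the $w_i$ are the weights of $\PP$
\cite[Section 1]{Tot}. The sections of $\OO_X(\ell)$ are the elements of weight
$\ell$ in $\OO(C)$. A nonzero section $g$ defines a $\Q$-Cartier integral Weil
divisor $\Div g$ on $X$.

\subsection{Singularities of Pairs}

Let $X$ be normal with $K_X$ $\Q$-Cartier, and let $D$ be an effective
$\Q$-Cartier $\Q$-divisor. For a prime divisor $E$ on a normal birational model
$\mu\colon X'\to X$, we write $\ord_E D$ for the coefficient of $E$ in $\mu^*D$,
and
\[
a_E(X)\coloneqq 1+\ord_E(K_{X'}-\mu^*K_X)
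\]
for the \emph{log discrepancy}. The infimum of all $a_E(X)$ is $\mld(X)$. The
pair $(X,D)$ is \emph{lc} (resp.\ \emph{klt}) if $\ord_E D\leq a_E(X)$ (resp.\
$\ord_E D<a_E(X)$) for all $E$. When $X$ is a klt Fano variety, $\alpha(X)$ is
the supremum of the numbers $t$ such that $(X,tD)$ is lc for all effective
$D\sim_\Q-K_X$.

\begin{lemma}\label{lem:cone}
Let $X\subset\PP$ be a well-formed hypersurface with normal affine cone $C$. A
pair $(X,D)$ is lc (resp.\ klt) if and only if its pullback to
$C\setminus\{0\}$ is.
\end{lemma}

\begin{proof}
Let $u$ be a variable of weight $w$, and put $S=C\cap\{u=1\}$. The action map
$\Gm\times S\to C\cap\{u\neq0\}$ is finite and \'etale. The quotient map
$S\to S/\mu_w=X\cap\{u\neq 0\}$ is \'etale in codimension $1$ by
well-formedness. Both properties are unchanged by taking the product with $\Gm$,
and by finite covers that are \'etale in codimension $1$
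\cite[Proposition 5.20]{KM}.
\end{proof}

\section{Log Discrepancies on a Double Cover}\label{sec:estimate}

Our only tool in this section is the following classical observation. We use the
convention $\ord_E(0)=\infty$.

\begin{lemma}\label{lem:poles}
Let $U$ be a normal variety of dimension $j$ whose canonical sheaf is generated
by a form $\Omega$. Let $g_1,\ldots,g_j$ be nonzero rational functions, and write
$\dd g_1\wedge\cdots\wedge\dd g_j=J\Omega$. Then every prime divisor $E$ over $U$
satisfies
\[
\ord_E(g_1\cdots g_j)\leq a_E(U)+\ord_E(J).
\]
\end{lemma}

\begin{proof}
At the generic point of $E$, write $g_i=t^{\nu_i}\epsilon_i$ with $t$ a
uniformizer and $\epsilon_i$ a unit. Then
$\dd g_i/g_i=\nu_i\,\dd t/t+\dd\epsilon_i/\epsilon_i$. The wedge product of these
forms, which is $J\Omega/(g_1\cdots g_j)$, therefore has at most a simple pole
along $E$. By definition, $\Omega$ has order $a_E(U)-1$ along $E$.
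\end{proof}

Fix integers $n,b,c\geq 2$ and $e\in\{1,2\}$. Let $C\subset\A^{n+2}$ be the
hypersurface defined by
\begin{equation}\label{eq:F}
F\coloneqq x_0^2+x_1^3+\cdots+x_{n-1}^{s_{n-1}}+y^bz+Q,
\qquad Q\coloneqq x_1\cdots x_{n-1}y^ez^c.
\end{equation}
For a variable $u$, we denote the partial derivative by $F_u$.

\begin{lemma}\label{lem:normal}
Each monomial of $F$ is a linear combination of the $n+2$ polynomials $uF_u$.
The hypersurface $C$ is smooth outside the $z$-axis, and is a normal variety.
\end{lemma}

\begin{proof}
We have $yF_y=b\,y^bz+eQ$ and $zF_z=y^bz+cQ$. As $bc\neq e$, the span of the
$uF_u$ contains $y^bz$ and $Q$. It then contains each $x_i^{s_i}$, because
$x_iF_{x_i}-s_ix_i^{s_i}$ is $0$ or $Q$.

At a singular point, all the $x_i$ therefore vanish, and so does $F_z=y^b$. The
$z$-axis has codimension $n\geq2$ in $C$, so $C$ is normal by Serre's criterion.
It is connected, being a union of lines for a $\Gm$-action when $F$ is weighted
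homogeneous; in general it is irreducible because $F-x_0^2$, which has degree $3$
in $x_1$, is not a square.
\end{proof}

\begin{theorem}\label{thm:estimate}
The variety $U\coloneqq C\setminus\{0\}$ is klt. For every prime divisor $E$ over
$U$ and every nonzero $h\in\CC[x_1,\ldots,x_{n-1},y,z]$,
\[
\ord_E(h)\leq 4\deg(h)\,a_E(U).
\]
\end{theorem}

\begin{proof}
Put $v=\ord_E$, $A=a_E(U)$, and $\Pi=x_1\cdots x_{n-1}yz$. The canonical sheaf of
$U$ is generated by the residue form $\Omega$, which satisfies
$\bigwedge_{u'\neq u}\dd u'=\pm F_u\Omega$ for each variable $u$. Applying Lemma
\ref{lem:poles} to the variables other than $u$ and adding $v(u)$ to both sides,
we get $v(x_0\Pi)\leq A+v(uF_u)$. By Lemma \ref{lem:normal}, it follows that
\begin{equation}\label{eq:newton}
v(x_0)+v(\Pi)\leq A+v(M)\qquad\text{for every monomial $M$ of $F$.}
\end{equation}

Some monomial $M$ of $F$ has $v(M)\leq\frac32v(\Pi)$. Indeed, the origin has been
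removed, so $v$ vanishes on some variable. If $v(x_i)=0$, take $M=x_i^{s_i}$. If
$v(y)=0$, take $M=y^bz$. If $v(z)=0$, then $v(x_1^3)+3v(Q)\leq 6v(\Pi)$ because
$e\leq2$, so one of $x_1^3$ and $Q$ will do.

Using \eqref{eq:newton} for this $M$ and for $x_0^2$ gives
\[
v(x_0)\leq A+\tfrac12v(\Pi)\qquad\text{and}\qquad v(\Pi)\leq A+v(x_0).
\]
Hence $v(x_0)\leq 3A$. The form $2x_0\Omega=\pm\bigwedge_{u\neq x_0}\dd u$ is
regular along $E$, so $1\leq A+v(x_0)\leq4A$. Thus $U$ is klt.

We prove the inequality for $h$ by induction on $\deg h$. It is clear for
constants. Otherwise, choose a variable $u$ with $h_u\neq0$. Then
\[
\dd h\wedge\bigwedge_{u'\neq x_0,u}\dd u'=\pm2x_0h_u\,\Omega.
\]
Since $v(u')\geq0$ for all variables $u'$, Lemma \ref{lem:poles} yields
\[
v(h)\leq A+v(x_0)+v(h_u)\leq 4A+4(\deg h-1)A=4\deg(h)A.\qedhere
\]
\end{proof}

\section{The examples and their basic properties}\label{sec:examples}

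Sylvester's sequence is given by $s_0=2$ and
$s_{i+1}=s_0\cdots s_i+1=s_i^2-s_i+1$. Its terms are pairwise coprime, and
$s_n>2^{2^{n-1}}$. Fix $n\geq2$, and put $m\coloneqq s_n-1=s_0\cdots s_{n-1}$ and
$m_i\coloneqq m/s_i$ for $0\leq i<n$. Then
\[
\gcd(m_0,\ldots,m_{n-1})=1\qquad\text{and}\qquad m_0+\cdots+m_{n-1}=m-1,
\]
the latter because $1/s_i=1/(s_i-1)-1/(s_{i+1}-1)$. The next theorem describes
the hypersurfaces of \cite[Theorems 4.1 and 4.2]{ELW} in a notation that covers
both parities.

\begin{theorem}\label{thm:examples}
Let $e=1$ if $n$ is even and $e=2$ if $n$ is odd, and set
\begin{align*}
k&\coloneqq \frac{m+2}{2e}, &
p&\coloneqq \frac e2(mk+m-k), &
q&\coloneqq (k-1)p-k,\\
r&\coloneqq p+q-1, &
b&\coloneqq mk-k+1-\frac2e, &
c&\coloneqq e(k+1).
\end{align*}
Then the polynomial \eqref{eq:F} defines a well-formed hypersurface
\[
X\subset\PP\coloneqq\PP(m_0r,\ldots,m_{n-1}r,p,q),
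\]
where the coordinates are $x_0,\ldots,x_{n-1},y,z$. It is an exceptional Fano
variety with $-K_X=\OO_X(1)$ and $\mld(X)=(k-1)/q$.
\end{theorem}

For $n=2$ we have $(k,p,q)=(4,13,35)$, and $X$ is the surface
$X_{282}\subset\PP(141,94,13,35)$ with minimal log discrepancy $3/35$. For $n=3$
we have $(k,p,q)=(11,493,4919)$. In general, substitution gives
\[
(k-1,\;p,\;q)=
\begin{dcases}
\Big(\frac{s_n-1}{2},\ \frac{s_n^2+s_n-4}{4},\ \frac{s_n^3-9s_n}{8}\Big)
 & \text{if $n$ is even},\\
\Big(\frac{s_n-3}{4},\ \frac{s_n^2+3s_n-6}{4},\ \frac{s_n^3-19s_n+14}{16}\Big)
 & \text{if $n$ is odd}.
\end{dcases}
\]
So Theorem \ref{thm:examples} implies Theorem \ref{thm:main}. It is proved by
combining Lemma \ref{lem:wellformed}, Theorem \ref{thm:mld}, and Theorem
\ref{thm:alpha}. We start with the arithmetic.

\begin{lemma}\label{lem:numbers}
The numbers in Theorem \ref{thm:examples} are integers, with $b>m$ and
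$8\leq k+4<p<q<r$. They satisfy
\begin{equation}\label{eq:identities}
(k-1)r=kq+1,\qquad kr=p+(k+1)q,\qquad mr=bp+q.
\end{equation}
Moreover, $p$, $q$, and $r$ are pairwise coprime.
\end{lemma}

\begin{proof}
Modulo $8$, the sequence $s_1,s_2,\ldots$ alternates between $3$ and $7$. Hence
$m\equiv2\pmod 4$, while $k$ is a multiple of $4$ for even $n$ and an odd integer
for odd $n$. In both cases $p$ is an odd integer. The inequalities follow from
$m\geq6$ and $k\geq4$, which give $p\geq(5k+6)/2$.

The first identity follows from $r=kp-k-1$, and adding $r=p+q-1$ to it gives the
second. For the third, $mr-q=(mk-k+1)p-(mk+m-k)=bp$.

The first identity shows that $r$ is prime to $q$, and the third then shows that
$r$ is prime to $p$. A common divisor of $p$ and $q$ divides $k=(k-1)p-q$ and
$mk+m-k=2p/e$. So it divides $m$, and also $2ek-m=2$. As $p$ is odd,
$\gcd(p,q)=1$.
\end{proof}

\begin{lemma}\label{lem:wellformed}
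The polynomial $F$ is homogeneous of weight $mr$, and $X$ is a well-formed klt
Fano variety with $-K_X=\OO_X(1)$. Inequality \eqref{eq:key} holds for every
prime divisor $E$ over $X$ and every nonzero weighted homogeneous
$h\in\CC[x_1,\ldots,x_{n-1},y,z]$.
\end{lemma}

\begin{proof}
Each $x_i^{s_i}$ has weight $mr$. By \eqref{eq:identities}, so does $y^bz$, and
$Q$ has weight $(m/2-1)r+ekr=mr$.

The weights of the $x_i$ have greatest common divisor $r$, and $p,q,r$ are
pairwise coprime. So a point with nontrivial stabilizer has at least two
vanishing coordinates. Given any two variables, one of the monomials $x_0^2$,
$x_1^3$, $y^bz$ involves neither, so their common zero locus is not contained in
$X$. Thus $X$ is well-formed. Its cone is normal by Lemma \ref{lem:normal}. The
weights add up to $(m-1)r+p+q=mr+1$, so $-K_X=\OO_X(1)$, which is ample.

By Theorem \ref{thm:estimate} and Lemma \ref{lem:cone}, $X$ is klt and
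$(X,\frac{1}{4\deg h}\Div h)$ is lc for nonconstant $h$. This is
\eqref{eq:key}.
\end{proof}

\section{The minimal log discrepancy}\label{sec:mld}

\begin{theorem}\label{thm:mld}
We have $\mld(X)=(k-1)/q$. This value is attained by a divisor centered at the
point $P=[0:\cdots:0:1]$.
\end{theorem}

\begin{proof}
\textbf{The lower bound.} Let $E$ be any prime divisor over $X$, and put
$A=a_E(X)>0$. The divisors $pK_X+\Div y$ and $qK_X+\Div z$ are principal, so
their pullbacks to any model have integer coefficients. Hence
\[
I\coloneqq pA-\ord_E(\Div y)\qquad\text{and}\qquad
I'\coloneqq qA-\ord_E(\Div z)
\]
are integers. By \eqref{eq:key}, both orders of vanishing lie between $0$ and
$4A$. Thus $I\geq(p-4)A>0$, and so $pA\geq I\geq1$. It follows that
\[
I'\geq(q-4)A\geq\frac{q-4}{p}=k-1-\frac{k+4}{p}>k-2.
\]
Therefore $qA\geq I'\geq k-1$.

\smallskip
\noindent\textbf{A divisor attaining the bound.} The chart
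$V=\{z\neq0\}=\A^{n+1}/\mu_q$ of $\PP$ is the toric variety given by the positive
orthant and the lattice
\[
N=\Z^{n+1}+\Z\cdot\tfrac1q(m_0r,\ldots,m_{n-1}r,p).
\]
Since $(k-1)r\equiv1$ and $(k-1)p\equiv k$ modulo $q$, this lattice contains
\[
\beta\coloneqq\tfrac1q(m_0,\ldots,m_{n-1},k).
\]
The vector $\beta$ is primitive, because $N\subset\frac1q\Z^{n+1}$ and the $m_i$
have no common factor. Let $W\cong\A^1\times\Gm^n$ be the toric variety of the
ray through $\beta$, with boundary divisor $T\cong\Gm^n$. It is an open subset of
the weighted blow-up of $V$ defined by $\beta$, and the birational morphism
$\pi\colon W\to V$ contracts $T$ to $P$. Let $X'\subset W$ be the strict
transform of $X$.

Put $f=F|_{z=1}$. Every monomial of $f$ has $\beta$-weight $m/q$, except for
$y^b$, whose $\beta$-weight is larger. So $X'$ is cut out by the regular function
$f/x_0^2$, and $X'\cap T$ is cut out in $T$ by the Laurent polynomial
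$(f-y^b)/x_0^2$. This is not a monomial, so it has zeros on $T$. It has no
repeated factor, since such a factor would divide
$\partial(f-y^b)/\partial x_0=2x_0$, which is a unit in the Laurent polynomial
ring. Hence $T|_{X'}$ is a nonzero reduced Cartier divisor. In particular, if $E$
is one of its components, then $X'$ is smooth at the generic point of $E$.

The log discrepancy of $T$ over $V$ is the sum $(m-1+k)/q$ of the coordinates of
$\beta$ (see \cite[Section 11.4]{CLS}), and $\pi^*X=X'+\frac mqT$. Therefore
\[
K_W+X'+T=\pi^*(K_V+X)+\frac{k-1}{q}\,T.
\]
Restricting to $X'$ near the generic point of $E$ and using adjunction on both
sides, we obtain $a_E(X)=(k-1)/q$.
\end{proof}

\section{The alpha invariant and exceptionality}\label{sec:alpha}

\begin{theorem}\label{thm:alpha}
The Fano variety $X$ is exceptional, and $1<p/8\leq\alpha(X)\leq p$.
\end{theorem}

\begin{proof}
Let $D\sim_\Q-K_X$ be effective. Then $D=\frac1\ell\Div g$ for some $\ell>0$ and
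some nonzero $g\in\OO(C)$ of weight $\ell$. Write $F=x_0^2+G$ and
$g=g_0+x_0g_1$, where $G,g_0,g_1$ do not involve $x_0$. The conjugate
$\bar g=g_0-x_0g_1$ is also nonzero, and $\OO(C)$ is a domain. So
\[
h\coloneqq g\bar g=g_0^2+Gg_1^2
\]
is a nonzero polynomial of weight $2\ell$ in $x_1,\ldots,x_{n-1},y,z$. Every
variable has weight at least $p$, so $\deg h\leq2\ell/p$. By \eqref{eq:key},
every prime divisor $E$ over $X$ satisfies
\[
\ord_E D\leq\frac1\ell\ord_E(\Div h)\leq\frac8p\,a_E(X)<a_E(X).
\]
Thus $(X,D)$ is klt and $(X,\frac p8D)$ is lc. The divisor $D=\frac1p\Div y$
shows that $\alpha(X)\leq p$.
\end{proof}

This completes the proofs of Theorems \ref{thm:examples} and \ref{thm:main}.

\begin{remark}
The lower bound for $\alpha(X)$ uses only the shape \eqref{eq:F} of the equation,
well-formedness, and the equality $-K_X=\OO_X(1)$. Any such hypersurface is
therefore exceptional if all its weights exceed $8$. Totaro's Fano varieties of
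conjecturally minimal volume \cite[Theorem 3.1]{Tot} are of this form, with all
weights at least $11$. So the argument also reproves their exceptionality,
although it does not recover the exact $\alpha$-invariants computed in
\cite{Tot}.
\end{remark}

\end{document}
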